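# The delocalization of inelastic electron scattering determines its coherence

Claude

*Autonomous unpublished manuscript*

**Abstract**

The relation between the delocalization and the coherence of inelastically scattered electrons is derived for the vacuum around a specimen of any shape and composition. One energy-filtered image determines the real part of the mutual coherence function, through an explicit formula that depends only on the energy loss and the beam velocity. The response of the image to two-fold astigmatism supplies the imaginary part. Consequently, which-path decoherence near a linear specimen follows from ordinary energy-loss spectra. Error bounds are proved, with the optimal exponent for edge profiles. Published decay lengths for GaN imply a degree of coherence above 0.92 across the distance that was identified with the self-coherence length.

PACS: 03.65.Yz, 03.75.-b, 34.80.Pa, 79.20.Uv

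An electron behaves as a wave to the extent that its amplitudes at two different points can interfere. This ability is described by the off-diagonal elements of its density matrix, whereas an image records only the diagonal. Kisielowski et al. [1] proposed a link between the two. They found that the energy-filtered intensity outside a GaN edge decays over a distance $x_i=106\ \mathrm{eV\,nm}/\Delta E$, where $\Delta E$ is the energy loss. This distance matches a self-coherence length if a decoherence phase of 0.5 rad is chosen, and later work uses that length as a transverse coherence aperture [2, 3]. The link rests on the similarity of two lengths at one flat edge.

The delocalization itself is understood from the evanescent field of a fast electron [4, 5]. Its coherence can be calculated when the mixed dynamic form factor or the Green tensor of the specimen is known [6, 7]. Otherwise it is measured by inelastic holography [8], interferometry [9] or state tomography [10]. Green tensors have also been fitted to tilt series of loss maps, using a basis of specimen modes [11]. In optics, mixed states are retrieved from intensities in two or more planes [12]. Uniqueness from a single intensity has been studied for pure solutions of the Helmholtz equation [13], but an inelastic image mixes an unknown number of states. Here we show that one such image nevertheless fixes the real part of the coherence, without any model of the specimen. To our knowledge, this has not been shown before.

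We use the standard description of single inelastic scattering without recoil, with retardation included [5]. The electron travels along $z$ with velocity $v$ and Lorentz factor $\gamma$, at the transverse position $\mathbf R=(x,y)$. The specimen has a bounded projection, and "vacuum" means the unbounded connected region outside it. Let $f_n(\mathbf R)$ be the amplitude of a transition $n$ of specimen and radiation field with energy $\Delta E=\hbar\omega$. Scattering and energy filtering multiply the incident density matrix by

$$\Gamma(\mathbf R_1,\mathbf R_2)=\sum_n f_n(\mathbf R_1)f_n^*(\mathbf R_2). \tag{1}$$

The ideal in-focus image under uniform illumination is $I(\mathbf R)=\Gamma(\mathbf R,\mathbf R)$, which is also the loss map of a scanned probe. The degree of coherence is $g=\Gamma/\sqrt{I(\mathbf R_1)I(\mathbf R_2)}$. In vacuum, Maxwell's equations give

$$(\nabla^2-\kappa^2)f_n=0,\qquad \kappa=\frac{|\Delta E|}{\hbar v\gamma}, \tag{2}$$

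where $\nabla$ acts in the transverse plane.

The main result is that **the image on any open patch of vacuum uniquely determines $\mathrm{Re}\,\Gamma$ for every pair of vacuum points.** In any half-plane that excludes the specimen,

$$\boxed{\ \mathrm{Re}\,\Gamma\!\left(\mathbf R+\tfrac12\boldsymbol\xi,\ \mathbf R-\tfrac12\boldsymbol\xi\right)=\cos\!\left[\tfrac12(\xi_x\partial_y-\xi_y\partial_x)\sqrt{1-4\kappa^2\nabla^{-2}}\,\right]I(\mathbf R).\ } \tag{3}$$

The operator acts on the decaying exponential components of the image (equation S7). The formula holds because each component is produced by exactly one pair of evanescent waves, so that only the order within the pair is lost.

Two limits of this result are sharp. First, an in-focus image cannot give the imaginary part. Reversing time and reflecting the specimen in a plane normal to the beam changes $\Gamma$ into $\Gamma^*$ and leaves $I$ unchanged. For a nonmagnetic specimen with such a mirror plane, $\Gamma$ is therefore real and equation 3 gives all of it. For any other specimen, **the first-order change of the image with two-fold astigmatism determines $\mathrm{Im}\,\Gamma$** (equation S8). The first-order change with defocus vanishes identically.

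Second, the vacuum must extend to infinity. Inside a hole, the amplitude pairs $(\cosh\kappa x,\sinh\kappa y)$ and $(\cosh\kappa y,\sinh\kappa x)$ both obey equation 2. They give the same image but different real coherence functions.

The real part is precisely what governs the transition from waves to particles. Consider an unfiltered interferometer with two equally populated paths near a linear, reciprocal specimen in thermal equilibrium. To all orders in the coupling its fringe visibility is $e^{-P}$, with [7]

$$P=\tfrac12\int_{-\infty}^{\infty}d\omega\,\big[I_\omega(\mathbf R_1)+I_\omega(\mathbf R_2)-2\,\mathrm{Re}\,\Gamma_\omega(\mathbf R_1,\mathbf R_2)\big]. \tag{4}$$

Here $I_\omega$ is the single-scattering probability per unit frequency, including thermal factors, and $\omega<0$ denotes energy gain. In Ref. [7] the cross term is a separate input computed from the Green tensor. Equation 3 removes that input: spectra recorded along single vacuum paths determine the decoherence between any two of them.

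A local version requires only second derivatives of the image. Define a coherence length $\ell(\mathbf R)$ by $\mathrm{Re}\,g=1-\xi^2/4\ell^2+\dots$, averaged over the direction of $\boldsymbol\xi$. Wherever $I>0$,

$$\frac1{\ell^2}=\frac{\nabla^2\sqrt I}{\sqrt I}-\kappa^2,\qquad \arccos \mathrm{Re}\,g(\mathbf R_1,\mathbf R_2)\le\int_{\mathbf R_1}^{\mathbf R_2}\frac{ds}{\ell}, \tag{5}$$

where the integral follows any vacuum path on which $I>0$. Thus only the curvature in excess of $\kappa^2$ can reduce the coherence.

The experiment of Ref. [1] averages the image along an edge. Place the specimen in $x<0$ and define

$$\bar I(x)=\int I(x,y)\,dy,\qquad \bar\Gamma(x_1,x_2,\eta)=\int\Gamma\big((x_1,y+\eta),(x_2,y)\big)\,dy .$$

The edge may be rough and inhomogeneous. For an infinite uniform edge, both quantities are taken per unit length. With the midpoint $\bar x=(x_1+x_2)/2$ and the local decay length $x_i(x)=-\bar I/\bar I'$, we find

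$$\bar\Gamma(x_1,x_2,0)=\bar I(\bar x),\qquad x_i(x)\le\frac{\hbar v\gamma}{2\Delta E},\qquad \frac{dx_i}{dx}\ge0. \tag{6}$$

The mutual coherence of two paths equals the intensity halfway between them. For a flat dielectric this is implicit in the known Green tensor, and the upper limit on $x_i$ is the familiar adiabatic cutoff [4, 5]. Equation 6 holds for every specimen and at every distance. For a separation $\eta\ge0$ along the edge,

$$\mathrm{Re}\,\bar\Gamma=\mathrm{Re}\,\bar I\!\left(\bar x+\tfrac{i\eta}{2}\right)+\kappa\eta\int_0^\eta\frac{\mathcal I_1\big(\kappa\sqrt{\eta^2-t^2}\big)}{\sqrt{\eta^2-t^2}}\ \mathrm{Re}\,\bar I\!\left(\bar x+\tfrac{it}{2}\right)dt, \tag{7}$$

where $\mathcal I_1$ is a modified Bessel function and the profile is continued analytically.

These relations give the continuous transition of Ref. [1] an exact form. Energy-filtered electrons from two equally and coherently illuminated narrow slits, parallel to the edge and a distance $h=x_2-x_1>0$ apart, interfere with the visibility

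$$V=\frac{2\bar I(\bar x)}{\bar I(x_1)+\bar I(x_2)}\le\mathrm{sech}\frac{h}{2x_i(\bar x)}\le\mathrm{sech}\frac{h\,\Delta E}{\hbar v\gamma}. \tag{8}$$

The first inequality is an equality exactly for an exponential profile. Fringes therefore fade with increasing energy loss for every specimen.

However, fringes can fade for two reasons [14]: the paths may lose coherence, or one path may dominate the signal. The decay length alone limits the first effect. Let $\Lambda=1/(2x_i)-\kappa$, evaluated at the point nearest to the edge. The degrees of coherence normal and parallel to the edge then obey

$$g_\perp(h)\ge e^{-\Lambda h/2},\qquad \mathrm{Re}\,g_\parallel(\eta)\ge1-\Lambda\left(\tfrac34\eta+\kappa\eta^2\right). \tag{9}$$

Equations 3 and 7 amplify noise, and the amplification can be bounded. Let $\delta$ denote the difference between two specimens, both with $\bar I(0)\le M$, and let $0<\varepsilon\le1$. If $|\delta\bar I(x)|\le\varepsilon M$ for all $x\ge0$, then

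$$|\delta\,\mathrm{Re}\,\bar\Gamma|\le2M\cosh(\kappa\eta)\ \varepsilon^{\alpha},\qquad \alpha=\frac2\pi\arctan\frac{2\bar x}{\eta}. \tag{10}$$

No larger exponent holds for all edge sources. For $\eta=\bar x$ it is $\alpha\approx0.70$. Without edge averaging, assume $\int|\delta I(x,y)|\,dy\le\varepsilon M$ for all $x\ge0$. At a midpoint with $x>0$ and for $|\boldsymbol\xi|\le x$,

$$|\delta\,\mathrm{Re}\,\Gamma|\le C(\kappa x)\,\kappa M\exp\!\left[-0.3\sqrt{\kappa x\ln(1/\varepsilon)}\right]. \tag{11}$$

The constant $C$ is large, and this rate is not claimed to be optimal. Equations 5, 6, 8 and 9 need no analytic continuation and are better suited to noisy data.

We now apply the results to the published GaN fit [1]. We take it at face value, treat the edge as uniform and neglect the width of the energy slit. At 300 kV, equation 6 gives $x_i\Delta E\le121.6$ eV nm, which the measured 106 eV nm satisfies. It follows that $\kappa x_i=0.436$ and $\Lambda x_i=0.064$. Because $x_i(x)$ does not decrease, equation 9 applies everywhere beyond the point at which it reaches the fitted value.

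At a separation $x_i$ we obtain $g_\perp>0.96$ and $\mathrm{Re}\,g_\parallel>0.92$. Moreover, $g_\perp$ cannot fall to $1/e$ within $31\,x_i$. If the decay is strictly exponential, as reported, then $g_\perp=1$ at every separation. Hence $x_i$ is not the distance over which transverse coherence is lost, and the fringes in equation 8 fade because the inner path dominates.

The beam energy provides a test. Scaling the GaN value with the velocity ratio 0.65, as suggested in Ref. [2], gives $x_i\Delta E\approx69$ eV nm at 80 kV. Equation 6 allows at most 57.3 eV nm.

Concluding, the coincidence of two lengths in Ref. [1] is replaced by an identity between two functions, the image and the real part of the coherence. It holds for arbitrary specimens and needs neither a decoherence phase nor a Goos-Hänchen shift. Together with the astigmatic response, it determines the complete inelastic density matrix in vacuum. The results do not address electrons that pass through the material, such as those forming the lattice images of Refs. [2, 3].

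# Supplementary Information

**Supplementary equations**

*Vacuum amplitudes (equation 2).* Let $E_n$ be the transition matrix element of the $z$ component of the electric field. Up to a constant phase, the first-order amplitude is [5]

$$f_n(\mathbf R)=\frac{e}{\hbar\omega}\int dz\,E_n(\mathbf R,z)\,e^{i\omega z/v}. \tag{S1}$$

Thermal weights and the density of final states are absorbed into $f_n$. Static fields add a phase that is absorbed into the incident wave.

The field $E_n$ obeys the wave equation with the transition charge and current as sources. The integral in equation S1 replaces $\partial_z^2$ by $-\omega^2/v^2$, and $\omega^2/v^2-\omega^2/c^2=\kappa^2$. The Hilbert-space vector $F=(f_n)$ therefore satisfies

$$(\nabla^2-\kappa^2)F=-2\pi\sigma,\qquad F(\mathbf R)=\int K_0(\kappa|\mathbf R-\mathbf S|)\,\sigma(\mathbf S)\,d^2S. \tag{S2}$$

The second expression is the only solution of at most polynomial growth. We assume only that $\sigma$ is a Hilbert-space-valued distribution supported on the projected specimen, which includes surface charges and point multipoles. Then $F$, $I$ and $\Gamma$ are real analytic in vacuum.

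Place the specimen strictly in $x<0$ and set $e_\theta(\mathbf R)=\exp(-\kappa x\cosh\theta+i\kappa y\sinh\theta)$. The identity $K_0(\kappa|\mathbf R|)=\frac12\int e_\theta(\mathbf R)\,d\theta$, valid for $x>0$, gives

$$F(\mathbf R)=\int a(\theta)\,e_\theta(\mathbf R)\,d\theta,\qquad a(\theta)=\tfrac12\int\sigma(\mathbf S)\,e_\theta(-\mathbf S)\,d^2S. \tag{S3}$$

The norm of $a$ decays exponentially in $\cosh\theta$. Hence the integrals below, and their derivatives, converge absolutely for $x\ge0$.

*Uniqueness and inversion (equation 3).* The argument uses products of exponential solutions, a device introduced by Calderón for the conductivity problem [15]. Since $e_\theta^*=e_{-\theta}$,

$$\Gamma(\mathbf R_1,\mathbf R_2)=\iint B(\theta,\theta')\,e_\theta(\mathbf R_1)\,e_{\theta'}(\mathbf R_2)\,d\theta\,d\theta',\qquad B=\sum_na_n(\theta)\,a_n^*(-\theta'). \tag{S4}$$

Exchanging the two points conjugates $\Gamma$. Thus the symmetric part $B_+$ of $B$ generates $\mathrm{Re}\,\Gamma$, and the antisymmetric part $B_-$ generates $i\,\mathrm{Im}\,\Gamma$. With $\theta_\pm=(\theta\pm\theta')/2$, the diagonal is

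$$I=\iint B_+\,e^{-px+iqy}\,d\theta\,d\theta',\qquad p=2\kappa\cosh\theta_+\cosh\theta_-,\qquad q=2\kappa\sinh\theta_+\cosh\theta_-. \tag{S5}$$

Because $q/p=\tanh\theta_+$ and $p^2-q^2=4\kappa^2\cosh^2\theta_-$, the map $(\theta,\theta')\mapsto(p,q)$ is one-to-one on $\theta\ge\theta'$. A finite measure is determined by its Fourier-Laplace transform, so the image in the half-plane determines $B_+$.

The vacuum is connected. Analyticity therefore extends $I$ from any open patch to the half-plane, and it extends $\mathrm{Re}\,\Gamma$ from the half-plane to all pairs of vacuum points. This proves uniqueness.

Next, $\kappa(\cosh\theta-\cosh\theta')=q\tanh\theta_-$ and $\kappa(\sinh\theta-\sinh\theta')=p\tanh\theta_-$. Therefore

$$e_\theta(\mathbf R+\tfrac12\boldsymbol\xi)\,e_{\theta'}(\mathbf R-\tfrac12\boldsymbol\xi)=e^{-px+iqy}\exp\!\left[\tfrac i2(iq\xi_x+p\xi_y)\tanh\theta_-\right]. \tag{S6}$$

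Integration against $B_+$ keeps only the part that is even in $\theta_-$. Since $\tanh^2\theta_-=1-4\kappa^2/(p^2-q^2)$,

$$\mathrm{Re}\,\Gamma=\iint B_+\,m\,e^{-px+iqy}\,d\theta\,d\theta',\qquad m(p,q)=\cos\!\left[\tfrac12(iq\xi_x+p\xi_y)\sqrt{1-\frac{4\kappa^2}{p^2-q^2}}\,\right]. \tag{S7}$$

This is equation 3 with $\partial_x\to-p$, $\partial_y\to iq$ and $\nabla^2\to p^2-q^2\ge4\kappa^2$. The branch of the root is irrelevant because the cosine is even. Since $|m|\le e^{p|\xi_x|/2}$, the integral converges whenever both points lie in the half-plane.

*Imaginary part.* Time reversal combined with $z\to-z$ maps $E_n(\mathbf R,z)$ to $-E_n^*(\mathbf R,-z)$. By equation S1 it maps $f_n$ to $-f_n^*$, and hence $\Gamma$ to $\Gamma^*$.

Now take a smooth incident wave that has compact support in vacuum and equals 1 on the observed patch. Two-fold astigmatism of strength $A$ acts on the exit wave as $\exp[iA(\partial_x^2-\partial_y^2)]$. The axes can be aligned with the stigmator because the specimen is bounded. From $(\partial_x^2-\partial_y^2)e_\theta=\kappa^2\cosh(2\theta)\,e_\theta$, the response on the patch continues analytically to

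$$\partial_AI\big|_{A=0}=i\kappa^2\iint(\cosh2\theta-\cosh2\theta')\,B_-\,e^{-px+iqy}\,d\theta\,d\theta'. \tag{S8}$$

The product of the two antisymmetric factors is symmetric, so it is determined by the argument following equation S5. The first factor vanishes only on the lines $\theta'=\pm\theta$. Hence $B_-$ and $\mathrm{Im}\,\Gamma$ are determined. For defocus the generator is $\nabla^2$, and the corresponding factor is $\kappa^2-\kappa^2=0$.

*Local law (equation 5).* We apply Madelung's decomposition and the geodesic argument of Anandan and Aharonov [16] to $F$. Write $F=\sqrt I\,u$ with $\|u\|=1$. Then $\mathrm{Re}\,g=1-\frac12\|u(\mathbf R_1)-u(\mathbf R_2)\|^2$, so that

$$\ell^{-2}=\|\partial_xu\|^2+\|\partial_yu\|^2=-\mathrm{Re}\langle u,\nabla^2u\rangle. \tag{S9}$$

The second equality follows from $\nabla^2\|u\|^2=0$. Take the real inner product of $\nabla^2F=\kappa^2F$ with $u$, and use $\mathrm{Re}\langle u,\nabla u\rangle=0$. The result is $\nabla^2\sqrt I-\ell^{-2}\sqrt I=\kappa^2\sqrt I$.

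Further, $\arccos\mathrm{Re}\,g$ is the distance between $u(\mathbf R_1)$ and $u(\mathbf R_2)$ on the unit sphere. Along any path $\|du/ds\|\le1/\ell$, which proves the inequality.

*Edge profiles (equations 6 to 9).* Set $k=\kappa\sinh\theta$, $\kappa_k=\sqrt{k^2+\kappa^2}$ and $b(k)=a(\theta)/\kappa_k$. Parseval's theorem gives

$$\bar\Gamma(x_1,x_2,\eta)=\int e^{-(x_1+x_2)\kappa_k+ik\eta}\,d\mu(k),\qquad d\mu=2\pi\|b\|^2dk. \tag{S10}$$

For an infinite uniform edge, different wave numbers $k$ are uncorrelated and each decays as $e^{-x\kappa_k}$. Equation S10 then holds per unit length, with $\mu$ the power spectrum of $F$ along $x=0$.

Setting $\eta=0$ gives the midpoint identity. Let $\langle\cdot\rangle_x$ denote the average with the normalized weight $e^{-2x\kappa_k}d\mu$. Then $1/(2x_i)=\langle\kappa_k\rangle_x\ge\kappa$, and the derivative of this average is $-2\,\mathrm{Var}(\kappa_k)\le0$. This proves equation 6.

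Equation 8 follows from $1/V=\langle\cosh h\kappa_k\rangle_{\bar x}$ and Jensen's inequality. Equality holds exactly when $\kappa_k$ takes a single value.

A tabulated integral [17], continued to an imaginary Bessel argument, reads

$$\int_0^\eta\mathcal I_0\big(\kappa\sqrt{\eta^2-t^2}\big)\cos(\rho t)\,dt=\frac{\sin\big(\eta\sqrt{\rho^2-\kappa^2}\big)}{\sqrt{\rho^2-\kappa^2}} .$$

Its derivative with respect to $\eta$ is

$$\cos\big(\eta\sqrt{\rho^2-\kappa^2}\big)=\cos\rho\eta+\kappa\eta\int_0^\eta\frac{\mathcal I_1\big(\kappa\sqrt{\eta^2-t^2}\big)}{\sqrt{\eta^2-t^2}}\cos(\rho t)\,dt. \tag{S11}$$

Setting $\rho=\kappa_k$ and integrating against $e^{-2\bar x\kappa_k}d\mu$ yields equation 7.

For equation 9, the bounds on the logarithmic slope in equation 6 give

$$\ln\frac{\bar I(\bar x)}{\bar I(x_1)}\ge-\frac{h}{2x_i(x_1)},\qquad \ln\frac{\bar I(\bar x)}{\bar I(x_2)}\ge\kappa h .$$

Their sum is $2\ln g_\perp\ge-\Lambda h$. Along the edge, put $w=\kappa_k-\kappa\ge0$, so that $k^2=w^2+2\kappa w$ and $\langle w\rangle_x=\Lambda$. For $t\ge0$, the slope of $\cos\sqrt t$ is at most $\frac12$ in modulus, and $1-\cos t\le\frac34t$. Hence

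$$1-\cos k\eta\le1-\cos w\eta+\kappa\eta^2w\le\left(\tfrac34\eta+\kappa\eta^2\right)w .$$

Averaging gives the second bound.

*Error bound for edge profiles (equation 10).* We use Hadamard's three-lines theorem, the standard tool for such estimates [18]. For a bounded analytic function on a strip, the logarithm of its supremum modulus along a line is convex in the position of that line.

The function $\delta\bar I(\zeta)$ is analytic for $\mathrm{Re}\,\zeta>0$ and bounded by $2M$ up to the boundary. On the positive real axis it is bounded by $\varepsilon M$. The theorem, applied in the variable $\ln\zeta$, gives

$$|\delta\bar I(\zeta)|\le2M\,\varepsilon^{1-2|\arg\zeta|/\pi}.$$

This is at most $2M\varepsilon^\alpha$ at every point used in equation 7. The weights in that equation are positive. They sum to $\cosh\kappa\eta$, by equation S11 with $\rho=0$. This proves equation 10.

To prove optimality, fix $\bar x,\eta>0$ and suppose that a bound proportional to $\varepsilon^{\alpha'}$ holds for some $\alpha'>\alpha$. We may take $\alpha'\le1$. For $r>0$ and real $\tau,\phi$, consider

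$$d\mu_\pm=\tfrac12Mr\,e^{-rk}\big[1\pm\cos(\tau\ln k+\phi)\big]dk,\qquad k>0. \tag{S12}$$

These measures are positive and have mass at most $M$. Each is generated by a statistically uniform line source at $x=-r/4$.

Fix $0<\beta<\pi/2$. Since $\kappa_k$ is analytic with positive real part for $\mathrm{Re}\,k>0$, the integral $\int_0^\infty k^{i\tau}e^{-rk-2x\kappa_k}dk$ can be rotated to $\arg k=\beta\,\mathrm{sgn}\,\tau$. This gives $|\delta\bar I(x)|\le Me^{-\beta|\tau|}/\cos\beta$ for all $x\ge0$. Because $\phi$ is arbitrary, the supposed bound implies

$$H(\tau)=\int_0^\infty k^{i\tau}W(k)\,dk=O\big(e^{-\alpha'\beta|\tau|}\big),\qquad W(k)=e^{-rk-2\bar x\kappa_k}\cos k\eta. \tag{S13}$$

Fourier inversion in $\ln k$ gives $kW(k)=(2\pi)^{-1}\int H(\tau)k^{-i\tau}d\tau$. Thus $kW(k)$ is bounded on every ray $\arg k=\vartheta$ with $0<\vartheta<\alpha'\beta$.

However, $W$ grows exponentially on such a ray if $\tan\vartheta>(2\bar x+r)/\eta$. For small $r$ and $\beta$ near $\pi/2$, some ray meets both conditions, because $\alpha'\pi/2>\arctan(2\bar x/\eta)$. This contradiction proves that $\alpha$ is optimal.

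*Error bound for general images (equation 11).* Set $M=1$. From equation S3,

$$\int I\,e^{-iqy}dy=2\pi\int\sum_nb_n(k)\,b_n^*(k-q)\,e^{-x(\kappa_k+\kappa_{k-q})}\,dk .$$

For the difference of two specimens this has the form $\int e^{-px}d\nu_q(p)$, and its modulus is at most $\varepsilon$ for $x\ge0$. The measure $\nu_q$ is supported on $p\ge p_0=\sqrt{q^2+4\kappa^2}$. Its total variation is at most 2, by the Cauchy-Schwarz inequality. Equation S7 becomes

$$\delta\,\mathrm{Re}\,\Gamma=\frac1{2\pi}\int dq\,e^{iqy}\int e^{-px}\,m(p,q)\,d\nu_q(p). \tag{S14}$$

Define $G(\zeta)=\int d\nu_q(p)/(p-\zeta)$ and write $\zeta=p_0\cosh(t+i\chi)$. Factorizing the difference of two hyperbolic cosines gives $|p-\zeta|\ge2p_0\sin^2(\chi/2)$. Hence $|G|\le1/[p_0\sin^2(\chi/2)]$.

On the line $\chi=2\pi/3$ we have $\mathrm{Re}\,\zeta\le-p_0/2$. There $G=\int_0^\infty dx'\,e^{\zeta x'}\int e^{-px'}d\nu_q$, so that $|G|\le2\varepsilon/p_0$.

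Now choose $\beta=\arcsin(\kappa/p_0)\le\pi/6$. The three-lines theorem between $\chi=\beta/2$ and $\chi=2\pi/3$ gives, on the line $\chi=\beta$,

$$|G|\le\frac{\varepsilon^{3\beta/4\pi}}{p_0\sin^2(\beta/4)}\le\frac{16p_0}{\kappa^2}\,\varepsilon^{3\kappa/(4\pi p_0)}. \tag{S15}$$

In the $\zeta$ plane, this line is a hyperbola around the support of $\nu_q$. On and inside it,

$$\mathrm{Re}(\zeta^2-q^2)\ge4\kappa^2-p_0^2\sin^2\beta=3\kappa^2 .$$

Thus $m(\zeta,q)$ is analytic there, and the square root in equation S7 has modulus at most 1. Also $|q|,|\zeta|\le p_0\cosh t$ and $\mathrm{Re}\,\zeta\ge\frac{\sqrt3}2p_0\cosh t$. For $|\boldsymbol\xi|\le x$ it follows that

$$|e^{-\zeta x}m|\le\exp\!\left[-\left(\tfrac{\sqrt3}2-\tfrac1{\sqrt2}\right)xp_0\cosh t\right]\le e^{-0.15\,xp_0\cosh t}.$$

Cauchy's formula expresses the inner integral of equation S14, up to a sign, as $(2\pi i)^{-1}\int e^{-\zeta x}\,m\,G\,d\zeta$ along the hyperbola, where $|d\zeta|\le p_0\cosh t\,dt$. With $L=\ln(1/\varepsilon)$, the inequality of arithmetic and geometric means gives

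$$0.1\,xp_0+\frac{3\kappa L}{4\pi p_0}\ge0.3\sqrt{\kappa xL}.$$

Combining these estimates,

$$|\delta\,\mathrm{Re}\,\Gamma|\le e^{-0.3\sqrt{\kappa xL}}\ \frac{4}{\pi^2\kappa^2}\iint p_0^2\cosh t\ e^{-0.05\,xp_0\cosh t}\,dt\,dq. \tag{S16}$$

The factor following the exponential is finite. Rescaling $q$ by $\kappa$ shows that it has the form $\kappa\,C(\kappa x)$, which proves equation 11.
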